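# On Unknots That Energy Descent Cannot Untangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a knot energy can have local minimizers among unknots other than the round circle. This happens for the tangent-point energies with energy space $H^s$ and for O'Hara's energies of the same order, whenever $s<2$ is close to $2$. These unknots cannot be untangled without raising the energy by a fixed factor. Using the complete Riemannian metric of Döhrer, Reiter, and Schumacher, we prove for the tangent-point energies that (i) the gradient flow exists for all times but fails to untangle an open set of unknots; (ii) there is a further critical unknot at a mountain-pass level; and (iii) the number of critical unknots tends to infinity as $s\to2$. As a by-product, Miura's elastic propeller is a stable elastic unknot.

**MSC-2020 classification:** 57K10; 49Q10; 58E05; 58B20

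## 1 Introduction

A knot energy is a functional on closed curves in $\mathbb R^3$ that blows up when two strands meet. One of its original purposes is to simplify tangled curves by gradient descent. The basic test is the unknot, which descent should carry to a round circle. This might fail in four ways. The curve could

1. degenerate in finite time;
2. degenerate as time tends to infinity;
3. come to rest at a critical point that is not round; or
4. be confined by an energy barrier, so that no descent method succeeds.

For the energies considered here, the first two obstructions are known to be absent [2, 7, 9]. We show that the last two occur.

### 1.1 Critical and stuck unknots

By Hatcher's theorem [14], the space of unknots has the homotopy type of the space of round circles. So topology forces no other critical unknot, and an energy without one would promise an analytic proof of that theorem. Whether such critical unknots exist is a question that goes back to Freedman, He, and Wang [10], who studied the Möbius energy; see also [20]. It arises equally for every knot energy.

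Circles are known to be global minimizers in great generality [1, 6, 10]. Symmetry produces additional critical points in nontrivial torus knot classes [12, 15]. For ropelength, there is numerical evidence for stuck unknots [21], and Coward and Hass [5] proved that a split link can be stuck. To our knowledge, no non-round critical unknot, stable or not, has been established for any of O'Hara's energies or the tangent-point energies.

There is a parallel question for elastic wires. If strands may pass through each other, the circle is the only stable closed elastica [17]. Impenetrable wires are modeled by adding a small repulsive term to the bending energy [11]. Miura [18] discovered a curve with three loops and a triple point, the *elastic propeller*, as the equality case of a Li–Yau type inequality. He suggested that it is a stable shape of an unknotted wire. We prove this and transfer the stability to pure knot energies.

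### 1.2 Knot energies

Let $\mathbb T=\mathbb R/\mathbb Z$. A *knot* is a $C^1$-embedding $\gamma\colon\mathbb T\to\mathbb R^3$. An *isotopy* is a $C^1$-continuous path of knots, and an *unknot* is a knot isotopic to a round circle. Write $\triangle u=u(y)-u(x)$. Let $L(\gamma)$ be the length, $\varrho_\gamma$ the arc length distance, and $P_\gamma(x)$ the orthogonal projector onto $\gamma'(x)^\perp$. For $3/2\le s<2$ we consider

$$
E_s(\gamma)=\iint\frac{|P_\gamma(x)\triangle\gamma|^2}{|\triangle\gamma|^{2s+1}},
\qquad
O_s(\gamma)=\iint\Big(\frac1{|\triangle\gamma|^{2s-1}}-\frac1{\varrho_\gamma(x,y)^{2s-1}}\Big),
$$

both integrated with respect to arc length in $x$ and $y$. The first is the tangent-point energy $\mathrm{TP}^{(2s+1,2)}$ of Blatt and Reiter [3]. The second is O'Hara's energy with exponent $2s-1$; for $s=3/2$ it is the Möbius energy. Both become scale invariant when multiplied by $L^{2s-3}$.

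### 1.3 The complete metric

For $s\in(3/2,2)$, let $\mathcal M$ be the open set of knots in $H^s(\mathbb T;\mathbb R^3)$. Put $D_\gamma u=u'/|\gamma'|$ and $\mathcal D_\gamma u=(D_\gamma u)(D_\gamma\gamma)^{\mathsf T}$, and define

$$
\mathcal R_\gamma u(x,y)=\frac{\triangle u-\mathcal D_\gamma u(x)\triangle\gamma}{|\triangle\gamma|^s},
\qquad
d\mu_\gamma=\frac{|\gamma'(x)||\gamma'(y)|}{|\triangle\gamma|}\,dx\,dy .
$$

Then $E_s(\gamma)=\|\mathcal R_\gamma\gamma\|^2_{L^2(\mu_\gamma)}$. Consider the symmetric bilinear forms given by

$$
Q^1_\gamma(u,u)=\int|\mathcal R_\gamma u|^2d\mu_\gamma,
\qquad
Q^2_\gamma(u,u)=\int|\mathcal R_\gamma\gamma|^2\frac{|\triangle u|^2}{|\triangle\gamma|^2}\,d\mu_\gamma,
$$

$$
Q^3_\gamma(u,u)=\int|\mathcal R_\gamma\gamma|^2\big(|D_\gamma u(x)|^2+|D_\gamma u(y)|^2\big)\,d\mu_\gamma .
$$

Döhrer, Reiter, and Schumacher [8] observed that these forms make up the first variation of $E_s$. They used them as the building blocks of the metric

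$$
G_\gamma(u,u)=\big(2Q^1_\gamma+(2s+1)Q^2_\gamma+Q^3_\gamma\big)(u,u)+\int_{\mathbb T}\big(|u|^2+|D_\gamma u|^2\big)|\gamma'|\,dx .
$$

This choice makes $\sqrt{E_s}$ Lipschitz continuous. Self-contact is thereby moved to infinite distance, and $(\mathcal M,G)$ is complete.

To confine curves, we construct a region of unknots whose boundary consists of walls of self-contact and one further piece. The energy is infinite on the walls, so an energy barrier is needed only on the remaining piece. Completeness then lets us run descent and min-max arguments inside the unknot class.

### 1.4 Main results and outline of the paper

**Theorem 1.1 (Stuck unknots).** *There are $s_0\in(3/2,2)$ and $\delta>0$ with the following property. Let $s\in(s_0,2)$, and let $F$ be $L^{2s-3}E_s$ or $L^{2s-3}O_s$. Then there is an unknot $\gamma_s$ that minimizes $F$ in a $C^1$-neighborhood, and every isotopy from $\gamma_s$ to a round circle contains a curve with $F\ge(1+\delta)F(\gamma_s)$.*

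To fix the scale we use $J=E_s+L$. Up to scaling, it has the same critical points as $L^{2s-3}E_s$. By *subconvergence* we mean $C^1$-convergence along a sequence of times, after translation and reparametrization.

**Theorem 1.2 (Gradient flow and critical unknots).** *The following statements hold for all $s<2$ sufficiently close to $2$.*

1. *There is a nonempty open set of unknots in $\mathcal M$ whose $G$-gradient flow for $J$ exists for all times, stays away from the round circles, and subconverges to a non-round critical unknot.*
2. *There is a critical unknot whose scale-invariant energy exceeds both that of the circle and that of $\gamma_s$.*

*Moreover, for every $k\in\mathbb N$ there is $s_k<2$ such that $J$ has at least $k$ pairwise non-similar critical unknots for all $s\in(s_k,2)$.*

Let $B(\gamma)=L(\gamma)\int\kappa^2\,|\gamma'|\,dx$ denote the scale-invariant bending energy.

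**Theorem 1.3 (Stability of the elastic propeller).** *On curves of length one, let $V$ be ropelength, or $E_s$ or $O_s$ with any fixed $s\in[3/2,2)$. For small $\varepsilon>0$, the energy $B+\varepsilon V$ has an unknotted $C^1$-local minimizer. As $\varepsilon\to0$, these minimizers converge in $C^1$ to the elastic propeller, up to rigid motions and reparametrization. The same holds for $B$ under the constraint that the thickness be at least $\varepsilon$.*

The number $s_0$ comes from a compactness argument and is not explicit. We do not settle the question for the Möbius energy alone, nor for ropelength alone.

Section 2 recalls the propeller. Section 3 contains the main new observation: the propeller presses its three strands against each other, and it does so from the side on which the curve is unknotted. Section 4 turns this into local minimizers and proves Theorems 1.1 and 1.3. Section 5 uses the metric $G$ to prove Theorem 1.2.

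## 2 Preliminaries

### 2.1 Glossary of notation

| Symbol | Definition |
|---|---|
| $\mathcal A$ | curves $\gamma\in C^1(\mathbb T;\mathbb R^3)$ with unit speed and $\gamma(0)=0$ |
| $\Vert u\Vert_*$ | $\Vert u'\Vert_{L^\infty}$, which metrizes $\mathcal A$ |
| $N\gamma$ | element of $\mathcal A$ obtained from an immersion $\gamma$ by scaling, translation, and arc length parametrization from $0$ |
| $\mathcal G$ | $SO(3)\times\mathbb T$, acting isometrically on $\mathcal A$ by $(R,a)\gamma=R(\gamma(\cdot+a)-\gamma(a))$ |
| $\gamma_*$, $B_*$ | the propeller and its bending energy |
| $d(\gamma)$ | distance from $\gamma\in\mathcal A$ to the orbit $\mathcal G\gamma_*$ |
| $x_i$, $\tau_i$ | the points $i/3$ and the tangents $\gamma_*'(x_i)$, for $i\in\mathbb Z_3$ |

The map $N$ is continuous in $C^1$, and isotopy classes are open in $C^1$. On $\mathcal A$ we have $B(\gamma)=\int|\gamma''|^2$, which we take to be $\infty$ if $\gamma\notin H^2$. The sublevel sets of $B$ in $\mathcal A$ are compact.

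### 2.2 Leaves

The material in the rest of this section is due to Miura [18]; see also [19] for the planar case. We include the short proofs.

Let $\mathsf K(q)$ and $\mathsf E(q)$ be the complete elliptic integrals with parameter $q$. Consider one swing of the pendulum $\theta''=-\lambda\sin\theta$ from $-\theta_1$ to $\theta_1\in(0,\pi)$, and put $q=\sin^2(\theta_1/2)$. The swing takes time $2\mathsf K(q)/\sqrt\lambda$. It satisfies

$$
\theta'^2=2\lambda(\cos\theta-\cos\theta_1),\tag{2.1}
$$

and the mean values of $\cos\theta$ and $\sin\theta$ are $2\mathsf E(q)/\mathsf K(q)-1$ and $0$.

The function $2\mathsf E-\mathsf K$ is strictly decreasing and has a unique zero $q_*\in(0,1)$. Concavity of the square root gives $\mathsf E(3/4)\ge3\pi/8$. The arithmetic-geometric mean formula gives $\mathsf K(3/4)\le\pi/\sqrt2$. Hence $q_*>3/4$, and the corresponding amplitude $\theta_*$ satisfies

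$$
2\pi/3<\theta_*<\pi,\qquad c:=\cos2\theta_*\in(-1/2,1).\tag{2.2}
$$

A *leaf* is an arc with unit tangent $\cos\theta\,e+\sin\theta\,e^\perp$, where $e,e^\perp$ are orthonormal and $\theta$ is one swing of amplitude $\theta_*$. Its end points coincide. Its end tangents $a,b$ satisfy

$$
\langle a,b\rangle=c,\qquad a+b=2\cos\theta_*\,e,\qquad b-a=2\sin\theta_*\,e^\perp .\tag{2.3}
$$

So a leaf is determined by its length, base point, and end tangents. By (2.1), a leaf of length $\ell$ has $\int\kappa^2=\varpi/\ell$, where $\varpi=8\mathsf K(q_*)^2(2q_*-1)>\pi^2$.

**Lemma 2.1.** *Every $H^2$-arc of length $\ell$ with coinciding end points satisfies $\int\kappa^2\ge\varpi/\ell$. Equality holds only for leaves.*

*Proof.* Let $\ell=1$. By the direct method, $\int|t'|^2$ has a minimizer among all $t\in H^1([0,1];\mathbb S^2)$ with $\int t=0$. No admissible $t$ is constant, so the constraint is regular. Thus every minimizer satisfies

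$$
t''+|t'|^2t=\lambda\big(e-\langle e,t\rangle t\big),\qquad t'(0)=t'(1)=0,
$$

for some $\lambda\ge0$ and some unit vector $e$. This is a spherical pendulum released from rest. Since $t$ is not constant, it performs $j\ge1$ full swings in a plane. The constraint forces the amplitude to be $\theta_*$. The energy is then $j^2\varpi$, so $j=1$. $\square$

### 2.3 The elastic propeller

By (2.2), there is a positively oriented basis $\tau_0,\tau_1,\tau_2$ of unit vectors with mutual inner products $c$. The *propeller* $\gamma_*\in\mathcal A$ is the curve whose restriction to $[x_i,x_i+1/3]$ is the leaf based at $0$ with end tangents $\tau_i$ and $\tau_{i+1}$. It is of class $C^{2,1}$, and its curvature vanishes exactly at the points $x_i$. Its energy is $B_*=9\varpi$, which exceeds the energy $4\pi^2$ of a circle.

**Corollary 2.2.** *A closed $H^2$-immersion $\gamma$ with a triple point satisfies $B(\gamma)\ge B_*$. If equality holds and the three successive tangents at that point are positively oriented, then $N\gamma\in\mathcal G\gamma_*$.*

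*Proof.* Let the triple point cut $N\gamma$ into arcs of lengths $\ell_i$. Then $B\ge\varpi\sum1/\ell_i\ge9\varpi$. Equality forces three leaves of length $1/3$. By (2.3), the three tangents have the same Gram matrix as the $\tau_i$, and they determine the leaves. $\square$

Let $\Pi$ be the orthogonal projection along $\sigma=\tau_0+\tau_1+\tau_2$.

**Lemma 2.3.** *The curve $\Pi\gamma_*$ is an immersion whose only multiple point is the triple point at the origin. In particular, the same holds for $\gamma_*$.*

*Proof.* The tangent angle of a leaf increases strictly by $2\theta_*\in(\pi,2\pi)$. So the leaf is a convex closed curve with one corner. Apart from that corner, the $i$th leaf lies in the sector $\{a\tau_i-b\tau_{i+1}\mid a,b>0\}$, whose plane is transversal to $\sigma$. In the basis $(\tau_j)$, points of this sector have coordinates $z_i>z_{i+2}>z_{i+1}$. This ordering is unchanged by adding multiples of $\sigma$, and it determines $i$. $\square$

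## 3 The trap

### 3.1 Crossing heights

**Lemma 3.1.** *There are disjoint closed intervals $I_i$ of equal length centered at $x_i$ and a radius $\rho_0>0$ with the following properties. For every closed $C^1$-curve with $\|\gamma-\gamma_*\|_*\le\rho_0$ there are unique $a_i\in I_i$, $b_i\in I_{i+1}$, and $h_i\in\mathbb R$ such that*

$$
\gamma(a_i)-\gamma(b_i)=h_i\,\tau_{i+2}.\tag{3.1}
$$

*They depend continuously on $\gamma$. The curve is a knot if and only if $h_0h_1h_2\ne0$. Otherwise it has one or more transversal double points, and only finitely many.*

*Proof.* Let $r$ be the radius of the intervals. Consider the $\tau_i$- and $\tau_{i+1}$-coordinates of $\gamma(x_i+u)-\gamma(x_{i+1}+v)$. They equal $(u,-v)$ up to an error that has Lipschitz constant $O(r+\rho_0)$ and size $O(\|\gamma-\gamma_*\|_*)$ at the origin. Choose $r$ small and then $\rho_0\ll r$. Banach's fixed point theorem yields a unique zero, which depends continuously on $\gamma$.

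The curve $\gamma$ is injective on every interval of length $2r$. By Lemma 2.3 and compactness, after decreasing $\rho_0$, any two distinct parameters with the same image lie in two different intervals $I_i$. By uniqueness they form a pair $(a_i,b_i)$ with $h_i=0$. The tangents there are close to $\tau_i$ and $\tau_{i+1}$, hence transversal. $\square$

We call $\gamma$ *locked* if $h_0,h_1,h_2>0$. Fix smooth functions $\phi_i$ that equal $1$ on $I_i$ and vanish on the other two intervals.

**Lemma 3.2.** *There are smooth locked unknots $\gamma_n\in\mathcal A$ with $\gamma_n\to\gamma_*$ and $B(\gamma_n)\to B_*$.*

*Proof.* For small $\delta>0$ put $\gamma^\delta=\gamma_*+\delta\sum_i\phi_i\,(\tau_{i-1}-\tau_{i+1})$. For small $u,v$ we have

$$
\gamma^\delta(x_i+u)-\gamma^\delta(x_{i+1}+v)=(u-\delta)\tau_i-(v+\delta)\tau_{i+1}+2\delta\,\tau_{i+2}+O(u^2+v^2).\tag{3.2}
$$

Hence $h_i=2\delta+O(\delta^2)$, and $\gamma^\delta$ is locked.

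By Lemma 2.3, the proof of Lemma 3.1 also applies with $\sigma$ in place of $\tau_{i+2}$. So the diagram $\Pi\gamma^\delta$ has exactly three crossings, one for each pair of strands. The vector (3.2) is parallel to $\sigma$ for $u=3\delta+O(\delta^2)$ and $v=-3\delta+O(\delta^2)$. The $i$th crossing is therefore visited just after $x_i$ and again just before $x_{i+1}$, with no other crossing in between. Every crossing is a kink, and three Reidemeister moves of type I show that $\gamma^\delta$ is an unknot.

Finally, $B(\gamma^\delta)\to B_*$ as $\delta\to0$. Sufficiently fine smoothing preserves the knot type and the signs of the heights. Normalization only rescales the heights, by uniqueness in (3.1). $\square$

### 3.2 Contact forces

The propeller is not a critical point of $B$. Its first variation consists of three point forces.

**Lemma 3.3.** *There is $\Lambda>0$ such that, for all $v\in H^2(\mathbb T;\mathbb R^3)$,*

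$$
DB(\gamma_*)\,v=\Lambda\sum_{i\in\mathbb Z_3}\big\langle\tau_i+\tau_{i+1},\,v(x_{i+1})-v(x_i)\big\rangle .
$$

*Proof.* The functional $B$ is smooth on the open set of $H^2$-immersions. Put $t=\gamma_*'$. Since $t'$ is Lipschitz continuous,

$$
DB(\gamma_*)v=\int\Big(2\langle t',v''\rangle+(B_*-3|t'|^2)\langle t,v'\rangle\Big)
=\int\big\langle-2t''+(B_*-3|t'|^2)t,\,v'\big\rangle .
$$

On a leaf let $\nu=-\sin\theta\,e+\cos\theta\,e^\perp$, so that $t''=\theta''\nu-\theta'^2t$. Averaging (2.1) gives $B_*=-2\lambda\cos\theta_*$, and thus $B_*-\theta'^2=-2\lambda\cos\theta$. On the $i$th leaf we obtain from (2.3) that

$$
-2t''+(B_*-3|t'|^2)t=2\lambda(\sin\theta\,\nu-\cos\theta\,t)=-2\lambda e=-\frac{\lambda}{\cos\theta_*}(\tau_i+\tau_{i+1}).
$$

As $\cos\theta_*<0$, the claim follows with $\Lambda=-\lambda/\cos\theta_*$. $\square$

These forces oppose every increase of the heights. This lets us extend Corollary 2.2 from curves with a triple point to locked curves.

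**Proposition 3.4 (One-sided minimality).** *There is $\rho_1\in(0,\rho_0]$ with the following property. If $\gamma\in\mathcal A\setminus\mathcal G\gamma_*$ satisfies $\|\gamma-\gamma_*\|_*\le\rho_1$ and $h_0,h_1,h_2\ge0$, then $B(\gamma)>B_*$.*

*Proof.* Otherwise there are $\gamma_n\to\gamma_*$ in $\mathcal A\setminus\mathcal G\gamma_*$ with nonnegative heights and $B(\gamma_n)\le B_*$. Then $\gamma_n''$ converges weakly in $L^2$ to $\gamma_*''$, and its norm is at most that of the limit. Hence $\gamma_n\to\gamma_*$ in $H^2$.

We suppress $n$ in $a_i,b_i,h_i$ and put $|h|=h_0+h_1+h_2$. Both $a_{i+1}$ and $b_i$ tend to $x_{i+1}$. So (3.1) gives

$$
\gamma_n(a_{i+1})-\gamma_n(a_i)=(a_{i+1}-b_i)\big(\tau_{i+1}+o(1)\big)-h_i\tau_{i+2}.
$$

The left-hand sides sum to zero. Since the $\tau_i$ form a basis, comparing coefficients yields $a_{i+1}-b_i=h_{i+2}+o(1)|h|$. Therefore

$$
\gamma_n(a_{i+1})-\gamma_n(a_i)=h_{i+2}\tau_{i+1}-h_i\tau_{i+2}+o(1)|h|.\tag{3.3}
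$$

Define $v_n=\sum_i\phi_i\,\big(\gamma_n(a_i)-\gamma_n(a_0)\big)$. Then $\|v_n\|_{H^2}\le C|h|$, and $\gamma_n-v_n$ has a triple point at $a_0,a_1,a_2$. By Lemma 3.3 and (3.3),

$$
DB(\gamma_*)v_n=\Lambda\sum_i\big((1+c)h_{i+2}-2c\,h_i\big)+o(1)|h|=\big(\Lambda(1-c)+o(1)\big)|h| .
$$

Continuity of $DB$ and Corollary 2.2 now imply

$$
B_*\ge B(\gamma_n)=B(\gamma_n-v_n)+DB(\gamma_*)v_n+o(1)|h|\ge B_*+\big(\Lambda(1-c)+o(1)\big)|h| .
$$

Thus $|h|=0$ for large $n$. Then $\gamma_n$ itself has a triple point, with tangents close to the $\tau_i$, and $B(\gamma_n)=B_*$. Corollary 2.2 gives $\gamma_n\in\mathcal G\gamma_*$, a contradiction. $\square$

### 3.3 Construction of the trap

For $\rho>0$ let $U$ be the set of locked unknots $\gamma\in\mathcal A$ with $\|\gamma-\gamma_*\|_*<\rho$. The *trap* is the open set $\mathcal T=\mathcal GU\subset\mathcal A$.

**Proposition 3.5.** *For every sufficiently small $\rho>0$ the following statements hold.*

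1. *Every $\gamma\in\overline{\mathcal T}$ satisfies $B(\gamma)\ge B_*$, with equality only if $d(\gamma)=0$. In particular, $\overline{\mathcal T}$ contains no round circle.*
2. *Every $\gamma\in\partial\mathcal T$ has a transversal double point or satisfies $d(\gamma)=\rho$.*
3. *There is $\eta>0$ such that $B(\gamma)\ge B_*+3\eta$ for all $\gamma\in\overline{\mathcal T}$ with $d(\gamma)=\rho$.*

*Proof.* Since $\mathcal G$ is compact, $\overline{\mathcal T}=\mathcal G\overline U$. For $\rho\le\rho_1$, statement 1 follows from Proposition 3.4. Statement 3 follows from statement 1 because $B$ has compact sublevel sets.

For statement 2, note that a symmetry of $\gamma_*$ must preserve the zeros of its curvature. So the stabilizer $Z\subset\mathcal G$ of $\gamma_*$ is cyclic of order three, and it permutes the heights. Choose a connected open neighborhood $W$ of the identity in $\mathcal G$ on which $\|g\gamma_*-\gamma_*\|_*<\rho_0/2$. By compactness, for small $\rho<\rho_0/2$, the inequality $\|g\gamma_*-\gamma_*\|_*\le2\rho$ implies $g\in WZ$.

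Let $\gamma\in\partial\mathcal T$ have no transversal double point. We may assume $\gamma\in\overline U$. By Lemma 3.1, $\gamma$ is a knot, and so it is a locked unknot. Clearly $d(\gamma)\le\rho$.

Assume that $\|g\gamma-\gamma_*\|_*<\rho$ for some $g\in\mathcal G$. Then $g=wz$ with $w\in W$ and $z\in Z$. Join the identity to $w$ by a path $w_t$ in $W$. The curves $w_tz\gamma$ are knots within distance $\rho_0$ of $\gamma_*$, so their heights keep their signs. Hence $g\gamma\in U$ and $\gamma\in\mathcal T$. This is impossible because $\mathcal T$ is open. $\square$

## 4 Local minimizers

### 4.1 The limit $s\to2$

On $\mathcal A$, let $F_s$ denote either $4(2-s)E_s$ or $8(2-s)O_s$. We show that $F_s$ approximates $B$, in the spirit of Bourgain, Brezis, and Mironescu [4]. Put

$$
\omega_\gamma(r)=\sup_{|x-y|\le r}|\gamma'(x)-\gamma'(y)| .
$$

**Lemma 4.1.** *There is a constant $\omega_0>0$ such that the following statements hold.*

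1. *If $\gamma\in\mathcal A$ is a smooth knot, then $F_s(\gamma)\to B(\gamma)$ as $s\to2$.*
2. *If $\gamma\in\mathcal A$ and $\omega_\gamma(r)\le\omega_0$ for some $r\in(0,1/2]$, then $\|\gamma'\|^2_{H^{s-1}}\le C(r)F_s(\gamma)$ for all $s\in[7/4,2)$.*
3. *If $s_n\to2$ and $\gamma_n\to\gamma$ in $\mathcal A$, then $B(\gamma)\le\liminf F_{s_n}(\gamma_n)$.*

*Proof.* Write $y=x+w$. For a smooth knot, the integrands of $E_s$ and $O_s$ are

$$
|w|^{3-2s}\Big(\frac{\kappa(x)^2}{4}+O(|w|)\Big)
\quad\text{and}\quad
|w|^{3-2s}\Big(\frac{(2s-1)\kappa(x)^2}{24}+O(|w|)\Big),
$$

uniformly in $s$. As $(2-s)\int_{-1/2}^{1/2}|w|^{3-2s}dw\to1$, statement 1 follows.

For general $\gamma\in\mathcal A$, let $t=\gamma'$ have Fourier coefficients $\hat t_k$. For $0<|w|\le r$ put

$$
M(x)=\frac{\triangle\gamma}{w}=\int_0^1t(x+\vartheta w)\,d\vartheta,
\qquad
A(x)=\int_0^1|t(x+\vartheta w)-t(x)|^2d\vartheta\le\omega_\gamma(r)^2 .
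$$

Since $|t|=1$, we have $\langle M-t,t\rangle=-A/2$ and hence $|P_\gamma M|^2=|M-t|^2-A^2/4$. Define

$$
\psi_1(b)=4\Big|\frac{e^{ib}-1}{ib}-1\Big|^2,
\qquad
\psi_2(b)=12\Big(1-\Big|\frac{e^{ib}-1}{ib}\Big|^2\Big).
$$

Both functions are even, asymptotic to $b^2$ at zero, and comparable to $\min(b^2,1)$. Parseval's identity gives $\int A\,dx\le\sum_k\min((2\pi kw)^2,4)|\hat t_k|^2$. Therefore, with an absolute constant $C_0$,

$$
\int|P_\gamma M|^2dx\ge\frac{1-C_0\omega_\gamma(r)^2}{4}\sum_k\psi_1(2\pi kw)|\hat t_k|^2,
\qquad
\int(1-|M|^2)\,dx=\frac1{12}\sum_k\psi_2(2\pi kw)|\hat t_k|^2 .
$$

Because $|M|\le1$, the integrand of $E_s$ is at least $|w|^{1-2s}|P_\gamma M|^2$. By convexity, the integrand of $O_s$ is at least $\frac{2s-1}2|w|^{1-2s}(1-|M|^2)$. Choose $\omega_0$ with $C_0\omega_0^2\le1/2$. In both cases we obtain, for $\omega_\gamma(r)\le\omega_0$,

$$
F_s(\gamma)\ge\frac{2s-1}{3}\big(1-C_0\omega_\gamma(r)^2\big)\sum_k m_{s,r}(k)\,|\hat t_k|^2,\tag{4.1}
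$$

where, with the appropriate $j\in\{1,2\}$,

$$
m_{s,r}(k)=(4-2s)\int_0^r\psi_j(2\pi kw)\,w^{1-2s}dw .
$$

For $k\neq0$, integrating only over $w\le r/|k|$ shows $m_{s,r}(k)\ge C^{-1}r\,|k|^{2s-2}$. Since $\hat t_0=0$, this proves statement 2.

The measure $(4-2s)w^{3-2s}dw$ on $(0,r)$ tends to the Dirac mass at zero as $s\to2$. So $m_{s,r}(k)\to(2\pi k)^2$. For a convergent sequence $\gamma_n$, the quantity $\sup_n\omega_{\gamma_n}(r)$ tends to zero with $r$. Applying Fatou's lemma to (4.1) and then letting $r\to0$ proves statement 3. $\square$

From now on, fix $\rho\le\omega_0/3$ so small that Proposition 3.5 holds. Then there is $r>0$ with $\omega_\gamma(r)\le\omega_0$ on $\overline{\mathcal T}$.

**Lemma 4.2.** *For $s\in[3/2,2)$, the energies $E_s$ and $O_s$ are lower semicontinuous on $\overline{\mathcal T}$. They are infinite on curves with a transversal double point.*

*Proof.* Curves in $\overline{\mathcal T}$ have finitely many double points. So the first claim follows from Fatou's lemma. If $\gamma(a)=\gamma(b)$ transversally, both integrands at $(a+u,b+v)$ are at least $C^{-1}|v|^{1-2s}$ for small $|u|\le|v|$. The integral of this function diverges. $\square$

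### 4.2 Existence

We now pass from the limit functional to nearby ones, following the strategy of Kohn and Sternberg [16].

**Theorem 4.3.** *Let $\mathcal F_\varepsilon\colon\mathcal A\to[0,\infty]$, $0<\varepsilon\le1/4$, have the following properties.*

- *(a) Each $\mathcal F_\varepsilon$ is lower semicontinuous on $\overline{\mathcal T}$ and infinite on curves with a transversal double point.*
- *(b) For each $C$, the set $\{\gamma\in\overline{\mathcal T}\mid\mathcal F_\varepsilon(\gamma)\le C\text{ for some }\varepsilon\}$ is relatively compact.*
- *(c) If $\varepsilon_n\to0$ and $\gamma_n\to\gamma$ in $\overline{\mathcal T}$, then $B(\gamma)\le\liminf\mathcal F_{\varepsilon_n}(\gamma_n)$.*
- *(d) If $\gamma$ is a smooth knot, then $\mathcal F_\varepsilon(\gamma)\to B(\gamma)$ as $\varepsilon\to0$.*

*Then, for all small $\varepsilon$, the infimum of $\mathcal F_\varepsilon$ over $\mathcal T$ is attained, and*

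$$
\min_{\mathcal T}\mathcal F_\varepsilon<B_*+\eta<B_*+2\eta\le\inf_{\partial\mathcal T}\mathcal F_\varepsilon .\tag{4.2}
$$

*Any minimizers $\gamma_\varepsilon$ satisfy $d(\gamma_\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* Lemma 3.2 and (d) give $\limsup_{\varepsilon\to0}\inf_{\mathcal T}\mathcal F_\varepsilon\le B_*$.

Suppose that $\mathcal F_{\varepsilon_n}(\gamma_n)<B_*+2\eta$ with $\gamma_n\in\partial\mathcal T$ and $\varepsilon_n\to0$. By (a) and Proposition 3.5(2), $d(\gamma_n)=\rho$. By (b) and (c), a subsequence converges to some $\gamma\in\overline{\mathcal T}$ with $d(\gamma)=\rho$ and $B(\gamma)\le B_*+2\eta$. This contradicts Proposition 3.5(3).

By (a) and (b), the minimum over $\overline{\mathcal T}$ is attained. For small $\varepsilon$, the two bounds just proved show that it is attained in $\mathcal T$. Every accumulation point of minimizers as $\varepsilon\to0$ has $B\le B_*$. So it lies in $\mathcal G\gamma_*$ by Proposition 3.5(1). $\square$

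*Proof of Theorem 1.1.* Take $\mathcal F_\varepsilon=F_{2-\varepsilon}$. Properties (a), (c), and (d) follow from Lemmas 4.1 and 4.2. Property (b) follows from Lemma 4.1(2) and the compact embedding $H^{3/4}\hookrightarrow C^0$.

Let $\gamma_s\in\mathcal T$ be a minimizer. It is an unknot. The functional $F$ is a constant multiple of $F_s\circ N$, and $N^{-1}(\mathcal T)$ is open in $C^1$. So $\gamma_s$ is a local minimizer of $F$. After normalization, every isotopy to a circle leaves $\mathcal T$ and hence meets $\partial\mathcal T$. By (4.2), we may take $\delta=\eta/(B_*+\eta)$. $\square$

*Proof of Theorem 1.3.* Thickness is the infimum of the circumradii of triples of distinct points on the curve [13], and on $\mathcal A$ ropelength is its reciprocal. Thickness is upper semicontinuous. It is positive on smooth knots and vanishes on curves with a transversal double point.

Let $\mathcal F_\varepsilon$ be $B+\varepsilon V$, or $B$ with the value $\infty$ wherever the thickness is less than $\varepsilon$. The preceding facts and Lemma 4.2 give (a) and (d). Properties (b) and (c) follow from $\mathcal F_\varepsilon\ge B$. Now apply Theorem 4.3. $\square$

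**Remark 4.4.** Inequality (4.2) does not refer to any metric. Every $C^1$-continuous evolution that decreases the energy is trapped once it starts in $\mathcal T$ below the barrier.

## 5 Gradient flow

In this section $F_s=4(2-s)E_s$. We use the following results.

**Theorem 5.1 ([8, Sections 2–5], building on [3]).** *Let $s\in(3/2,2)$.*

1. *$G$ is a smooth, strong, and metrically complete Riemannian metric on $\mathcal M$. It is invariant under rigid motions and $H^s$-reparametrizations.*
2. *$E_s$ is smooth, and $DE_s(\gamma)u=\big(2Q^1_\gamma-(2s+1)Q^2_\gamma+Q^3_\gamma\big)(\gamma,u)$. Moreover,*
$$|DE_s(\gamma)u|\le\sqrt{(2s+5)E_s(\gamma)}\,\|u\|_{G_\gamma},\qquad|DL(\gamma)u|\le\sqrt{L(\gamma)}\,\|u\|_{G_\gamma}.$$
3. *For each $\gamma\in\mathcal M$, the operator $\mathcal R_\gamma\colon H^s\to L^2(\mu_\gamma)$ is bounded.*
4. *The curves $\gamma\in\mathcal M$ of constant speed with $\gamma(0)=0$ and $J(\gamma)\le C$ are uniformly bi-Lipschitz and bounded in $H^s$. On this set, $\|u\|_{G_\gamma}\le C'\|u\|_{H^s}$.*

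### 5.1 Long-time existence and compactness

**Lemma 5.2.** *The flow $\dot\gamma=-\operatorname{grad}_GJ(\gamma)$ exists for all positive times and depends continuously on the initial curve.*

*Proof.* The vector field is smooth. By Theorem 5.1(2), its norm is at most $C\sqrt J$, and $J$ decreases along the flow. So a trajectory has finite length on every bounded time interval. By completeness it converges at the end of that interval and can be continued. $\square$

The next lemma is a variant of the Palais–Smale condition of [9], adapted to $G$.

**Lemma 5.3.** *Let $\gamma_n\in\mathcal M$ satisfy $J(\gamma_n)\to\ell$ and $\|\operatorname{grad}_GJ(\gamma_n)\|_G\to0$. After translation and reparametrization to constant speed, a subsequence converges in $C^1$ to a critical point $\gamma\in\mathcal M$ with $J(\gamma)=\ell$.*

*Proof.* By Theorem 5.1(1) and (4), we may assume that $\gamma_n\to\gamma\in\mathcal M$ weakly in $H^s$ and strongly in $C^1$, and that $DJ(\gamma_n)\to0$ in the dual of $H^s$.

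Let $H=L^2(\mu_\gamma)$, $Z_n=\mathcal R_\gamma\gamma_n$, and $Z=\mathcal R_\gamma\gamma$. Then $Z_n\rightharpoonup Z$ in $H$. The functions $\Theta_n=|\triangle\gamma|^s/|\triangle\gamma_n|^s$ and $d\mu_{\gamma_n}/d\mu_\gamma$ tend to $1$ uniformly. From $\mathcal D_\gamma u=\mathcal D_{\gamma_n}u\,\mathcal D_\gamma\gamma_n$ we get the identity of [8],

$$
\mathcal R_{\gamma_n}u=\Theta_n\big(\mathcal R_\gamma u-\mathcal D_{\gamma_n}u(x)\,Z_n\big).\tag{5.1}
$$

Put $v_n=\gamma_n-\gamma$ and $P=P_\gamma(x)$. Since $v_n\to0$ in $C^1$, (5.1) gives

$$
\mathcal R_{\gamma_n}\gamma_n=PZ_n+o(1),\qquad\mathcal R_{\gamma_n}v_n=Z_n-Z+o(1)\qquad\text{in }H .
$$

In $DJ(\gamma_n)v_n\to0$, the contributions of $Q^2$, $Q^3$, and $DL$ are $O(\|v_n\|_{C^1})$. Hence $\langle PZ_n,Z_n-Z\rangle_H\to0$. As $PZ=Z$, we conclude that

$$
\|PZ_n-Z\|_H^2=\langle PZ_n,Z_n-Z\rangle_H-\langle Z,Z_n-Z\rangle_H\to0 .
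$$

Thus $\mathcal R_{\gamma_n}\gamma_n\to Z$ strongly in $H$, and $J(\gamma)=\ell$.

For fixed $u\in H^s$, (5.1) and $\mathcal D_\gamma u(x)Z=0$ give $\mathcal R_{\gamma_n}u\rightharpoonup\mathcal R_\gamma u$. The remaining factors in $Q^2$ and $Q^3$ converge uniformly. So $DJ(\gamma)u=\lim DJ(\gamma_n)u=0$. $\square$

Along every trajectory, $\int_0^\infty\|\operatorname{grad}_GJ\|_G^2\,dt$ is finite. Lemma 5.3 therefore shows that every trajectory subconverges to a critical knot of the same knot type.

We also record the effect of scaling. There is a continuous, strictly increasing function $\Phi_s$ such that

$$
J(\gamma)=L(\gamma)^{3-2s}E_s(N\gamma)+L(\gamma)\ge\Phi_s\big(F_s(N\gamma)\big).\tag{5.2}
$$

Equality holds for exactly one rescaling of $\gamma$, which we call its *optimal size*. Critical points of $J$ have optimal size.

### 5.2 Stuck trajectories and the mountain pass

*Proof of Theorem 1.2, statements 1 and 2.* Put $\ell_0=\Phi_s(B_*+2\eta)$. By Lemma 4.1(2), $\gamma_s$ belongs to $\mathcal M$. Let $\gamma^1$ be $\gamma_s$ at its optimal size. By (4.2) and (5.2), we have $J(\gamma^1)<\ell_0$, while $J\ge\ell_0$ on $N^{-1}(\partial\mathcal T)$. So

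$$
\mathcal O=\{\gamma\in\mathcal M\mid N\gamma\in\mathcal T,\ J(\gamma)<\ell_0\}
$$

is open, nonempty, and invariant under the flow. The normalized circles form a compact set disjoint from $\overline{\mathcal T}$. Together with Lemmas 5.2 and 5.3, this proves statement 1.

Let $\gamma^0$ be a circle of optimal size. Since $4\pi^2<B_*$, Lemma 4.1(1) gives $J(\gamma^0)<\ell_0$ for $s$ close to $2$. Mollifying an isotopy shows that $\gamma^0$ and $\gamma^1$ lie in the same path component $\mathcal M_0$ of $\mathcal M$. Let $\ell$ be the infimum of $\max J$ over all paths in $\mathcal M_0$ joining them. Every such path meets $N^{-1}(\partial\mathcal T)$, so $\ell\ge\ell_0$.

Assume that, for some $\epsilon>0$, we have $\|\operatorname{grad}_GJ\|_G\ge\epsilon$ on $\mathcal M_0\cap\{|J-\ell|\le\epsilon\}$. Take a path with $\max J<\ell+\epsilon$ and apply the flow for time $3/\epsilon$, as Lemma 5.2 allows. The resulting path satisfies $J<\ell-\epsilon$. Adding the trajectories of its end points gives an admissible path with $\max J<\ell$, a contradiction.

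So Lemma 5.3 provides a critical unknot at level $\ell$. By (5.2), its normalization satisfies $F_s\ge B_*+2\eta$. $\square$

### 5.3 Symmetric critical unknots

The remaining critical points are trapped near multiply covered circles within a symmetry class. Such symmetry classes were used for elasticae by Langer and Singer [17] and for torus knots in [12].

Identify $\mathbb R^3=\mathbb C\times\mathbb R$, and let $R_m$ be the rotation by $2\pi/m$ about the last axis. Let $\mathcal A_m$ be the set of $\gamma\in\mathcal A$ with $\gamma'(x+1/m)=R_m\gamma'(x)$. Define

$$
d_m(\gamma)=\min_{\alpha\in\mathbb R}\ \sup_x\big|\gamma'(x)-\big(e^{i\alpha-2\pi i(m-1)x},0\big)\big| .
$$

**Lemma 5.4.** *There is $\rho_2\in(0,\min\{1/4,\omega_0/3\}]$ with the following property. For every $C_1>0$ and all sufficiently large $m$, each $\gamma\in\mathcal A_m$ with $d_m(\gamma)=\rho_2$ satisfies $B(\gamma)>4\pi^2(m-1)^2+C_1$.*

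*Proof.* We may assume $\gamma\in H^2$. For $y\in[0,1]$ write $\gamma'(y/m)=\big(\sqrt{1-z^2}\,e^{-i\varphi},z\big)$. Then $z$ is $1$-periodic with mean zero, $|z|\le\rho_2$, and $\varphi(1)-\varphi(0)=\beta:=2\pi(1-1/m)$. Put

$$
K=\int_0^1\frac{dy}{1-z^2},\qquad X=\int_0^1(1-z^2)\Big(\varphi'-\frac{\beta}{K(1-z^2)}\Big)^2dy .
$$

Expanding the square gives

$$
m^{-2}B(\gamma)=\int_0^1\frac{z'^2}{1-z^2}\,dy+\frac{\beta^2}{K}+X .\tag{5.3}
$$

We claim that, for small $\rho_2$,

$$
\int_0^1\frac{z'^2}{1-z^2}\,dy+\frac{4\pi^2}K\ge4\pi^2 .\tag{5.4}
$$

The left-hand side is $\int|t'|^2$ for the closed loop $t$ in $\mathbb S^2$ with height $z$ and azimuthal speed $2\pi/(K(1-z^2))$. This loop is uniformly $O(\rho_2)$-close to the equator traversed at constant speed.

Split $t=\bar t+u+v$ into its mean, its first harmonics, and the rest. Put $g=\langle\bar t,u\rangle$. Since $\bar t$ is horizontal, $\|g\|_{L^2}^2=(\frac12+O(\rho_2))|\bar t|^2$. Testing $|t|^2=1$ against $g$ gives

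$$
2\|g\|_{L^2}^2=-\int g\,\langle2u+v,v\rangle\le(2+O(\rho_2))\|g\|_{L^2}\|v\|_{L^2}.
$$

Hence $|\bar t|^2\le3\|v\|_{L^2}^2$ for small $\rho_2$. This proves (5.4), because

$$
\int|t'|^2\ge4\pi^2\|u\|_{L^2}^2+16\pi^2\|v\|_{L^2}^2=4\pi^2(1-|\bar t|^2)+12\pi^2\|v\|_{L^2}^2 .
$$

Combining (5.3) and (5.4), we obtain

$$
m^{-2}B(\gamma)\ge\beta^2+(4\pi^2-\beta^2)(1-1/K)+X,\qquad4\pi^2-\beta^2\ge4\pi^2/m .
$$

Suppose that $B(\gamma)\le m^2\beta^2+C_1$. Then $\int z^2\le K-1=O(1/m)$ and $X=O(1/m^2)$. By (5.3), $z'$ is bounded in $L^2$. So $\|z\|_{L^\infty}$ and $\|\varphi'-\beta\|_{L^2}$ tend to zero as $m\to\infty$, uniformly in $\gamma$. This contradicts $d_m(\gamma)=\rho_2$ for large $m$. $\square$

**Lemma 5.5.** *There is a constant $C_2$ such that, for all large $m$, there is a smooth unknot $\zeta$ with $\zeta(x+1/m)=R_m\zeta(x)$, $d_m(N\zeta)<\rho_2$, and $B(\zeta)\le4\pi^2(m-1)^2+C_2$.*

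*Proof.* With $\vartheta=2\pi mx$, put $\zeta(x)=\big(e^{2\pi ix}(2+e^{-i\vartheta}),\,\epsilon\sin\vartheta\big)$.

For $\epsilon>0$, the curve $\vartheta\mapsto(|2+e^{-i\vartheta}|,\epsilon\sin\vartheta)$ is a simple closed profile. So $\zeta$ lies on a torus of revolution. The point $\zeta(x)$ determines $e^{i\vartheta}$ and then $x$, so $\zeta$ is embedded. It winds once around the axis, so it is an unknot.

For $\epsilon=0$ we have $\zeta'=-2\pi i\,e^{-2\pi i(m-1)x}\big(m-1-2e^{i\vartheta}\big)$. The speed and the curvature are constant up to factors $1+O(1/m)$, and the total curvature is $2\pi(m-1)$. Hence $d_m(N\zeta)=O(1/m)$. Moreover, $B(\zeta)$ is the squared total curvature multiplied by one plus the relative variance of the curvature. This gives $B(\zeta)=4\pi^2(m-1)^2(1+O(m^{-2}))$.

Both bounds persist for small $\epsilon>0$. $\square$

*Proof of Theorem 1.2, last statement.* Fix $m$ so large that Lemma 5.5 holds and Lemma 5.4 holds with $C_1=C_2+2$. The set $\mathcal S=\{\gamma\in\mathcal A_m\mid d_m(\gamma)=\rho_2\}$ is closed, and Lemma 4.1(2) applies on it with a uniform $r$. As in the proof of Theorem 4.3, Lemma 4.1 gives, for $s$ close to $2$,

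$$
F_s(N\zeta)<4\pi^2(m-1)^2+C_2+1\le\inf_{\mathcal S}F_s .
$$

Start the flow at $\zeta$, scaled to its optimal size. The map $\gamma\mapsto R_m^{-1}\gamma(\cdot+1/m)$ is an isometry of $G$ that preserves $J$ and fixes $\zeta$. So the normalized trajectory stays in $\mathcal A_m$. By (5.2), it never reaches $\mathcal S$. Lemma 5.3 thus yields a critical unknot whose normalization satisfies $d_m\le\rho_2$.

Since $\rho_2\le1/4$, the frequencies $\pm(m-1)$ carry more than half of the squared $L^2$-norm of its unit tangent. So different values of $m$ give non-similar knots. Choosing $k$ values of $m$ completes the proof. $\square$
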